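# The γ₅-Odd Part of the General Quartic β-Function at Four Loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute in closed form every four-loop contribution to the quartic β-function that a naïvely anticommuting γ₅ misses, for the most general anomaly-free renormalisable theory in four dimensions. The same formula covers cubic couplings, scalar masses, tadpoles and the vacuum energy. The γ₅ ambiguity at this order is a finite three-loop redefinition of the Yukawa couplings and fermion masses. The rest of the four-loop β-function reduces to a vector-like calculation, which is not performed here.

## 1 Introduction

Template renormalisation group (RG) equations are known to four loops for gauge couplings and to three loops for Yukawa couplings [2,3]. Steudtner and Thomsen [1] brought the quartic couplings to three loops and identified γ₅ as the main obstacle to higher orders. Four-loop quartic results exist for general theories without gauge fields [4] and for the leading QCD terms in the Standard Model (SM) [5,6]. As we shall see, Dirac traces containing γ₅ do not contribute in either case.

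In the gauge β-function such traces first appear at four loops, where the result depends on the reading point [7]. Poole and Thomsen [8] resolved this with Weyl consistency conditions, which relate the ambiguous terms to the three-loop Yukawa β-function. For the four-loop quartic β-function, the same conditions involve five-loop Yukawa and six-loop gauge terms, which are unknown. General prescriptions for γ₅ remain under active development [9,10]. To our knowledge, the γ₅ terms in the four-loop running of the scalar potential have not been computed, even in the SM.

This work determines them for all anomaly-free renormalisable theories. The fermion loops that produce Levi-Civita tensors turn out to be finite, so they can be evaluated in four dimensions with no prescription for γ₅. The remaining integrations reduce to averages over the shape of a triangle, which we carry out analytically. Sec. 2 sets up the notation, Sec. 3 contains the calculation and Sec. 4 the results. The averages are evaluated in App. A.

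## 2 Formalism

**Notation.** We use the general Lagrangian of [1] with canonically normalised gauge fields. Gauge couplings and kinetic mixing are thus absorbed in the generators $t^A$ and $T^A$. Fermionic matrices act on the Weyl fermions together with their conjugates:

$$
y^a=\begin{pmatrix}0&Y^{a*}\\Y^a&0\end{pmatrix},\qquad t^A=\begin{pmatrix}t_L^A&0\\0&-t_L^{A*}\end{pmatrix},\qquad \chi=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$

The matrix $\chi$ commutes with $t^A$ and anticommutes with $y^a$. Anomaly cancellation reads $\mathrm{tr}[\chi t^A\{t^B,t^C\}]=0$. For a product of Yukawa matrices and $n_t$ generators, transposition gives

$$
\mathrm{tr}[\chi O_1\cdots O_n]=-(-1)^{n_t}\,\mathrm{tr}[\chi O_n\cdots O_1].\tag{2.1}
$$

Let $V(\phi)$ be the full tree-level potential. In a constant background the mass matrices are

$$
M=\mathrm m+y^a\phi_a,\qquad V_{ab}=\partial_a\partial_bV,\qquad m^2_{AB}=\phi\,T^AT^B\phi .
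$$

With $\kappa=(4\pi)^{-2}$ we write $\mathrm dV/\mathrm d\ln\mu=\sum_\ell\kappa^\ell\beta_V^{(\ell)}$. Then $\beta_\lambda^{abcd}=\partial_a\partial_b\partial_c\partial_d\beta_V$, and lower derivatives at $\phi=0$ give the β-functions of the dimensionful couplings. At one loop, the fermions contribute $-\frac12\mathrm{tr}M^4+\gamma^{ab}\phi_a\partial_bV$ with $\gamma^{ab}=\frac12\mathrm{tr}[y^ay^b]$.

Integrating out the fermions in Euclidean space generates the loop expansion of

$$
-\tfrac14\,\mathrm{Tr}\big[(1+\chi\gamma_5)\ln(\gamma^\mu\partial_\mu+i\gamma^\mu A_\mu^At^A+M)\big].\tag{2.2}
$$

We call a loop *odd* if it contains $\chi\gamma_5$ and *even* otherwise. Graphs with only even loops are those of a theory of Dirac fermions without γ₅, with weight $\frac14$ per fermion loop. They are unambiguous in dimensional regularisation, and we renormalise them in $\overline{\rm MS}$. They define the even part of $\beta_V$, which is the naïve result. The remainder is the odd part.

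**Generic Tensor Structures.** For a matrix $N$ with the form of a Yukawa coupling, define

$$
X_1^{cAB}[N]=X_2^{cBA}[N]=\mathrm{tr}[\chi Ny^ct^At^B],\qquad X_3^{cAB}[N]=\mathrm{tr}[\chi Nt^Ay^ct^B].\tag{2.3}
$$

We abbreviate $X_i=X_i[M]$, and a dot denotes contraction over $c,A,B$. We also need

$$
\begin{aligned}
K_2^{cAB}=K_1^{cBA}&=\mathrm{tr}[\chi t^A(M^2t^BM+Mt^BM^2)y^c],\\
K_3^{cAB}&=\mathrm{tr}[\chi\{t^A,t^B\}My^cM^2],\\
U^{A|BC}&=\mathrm{tr}[\chi M^2t^Bt^At^C],\\
W^{A|BC}&=\mathrm{tr}[\chi Mt^AMt^Bt^C].
\end{aligned}\tag{2.4}
$$

By (2.1), $X_3$ and $K_3$ are symmetric in $AB$, while $U$ and $W$ are symmetric in $BC$.

## 3 Computation

We extract $\beta_V$ from the RG invariance of the Landau-gauge effective potential, as in [5]. This also requires the scalar anomalous dimension, which we take from the two-point function $p^2+\Pi(p)$. As in [1], the wave-function renormalisation is chosen Hermitian.

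### 3.1 Contributing Graphs

We extend the index counting of [11]. Regard each fermion loop as a vertex of a bosonic graph. With $n_F$ such vertices and $\ell$ bosonic loops, the loop order is $n_F+\ell$. Neither the potential nor $\Pi$ can support a single Levi-Civita tensor, so two odd loops are needed. Through four loops this forces $\ell\le2$. An odd loop with $n$ legs, $v$ of them vectors, depends on $n-1$ momenta and vanishes unless $v+n-1\ge4$.

*Potential.* The valences obey $\sum(n-2)=2\ell-2\le2$, and each odd loop has $n\ge3$. The only one-particle irreducible graph is therefore the four-loop theta graph with two odd triangles. The triangles are of type $AA\phi$ or $AAA$.

*Two-point function.* We may set the background and all masses to zero, so each fermion loop has an even number of Yukawa vertices. The only possible odd triangle is then $AAA$, which is proportional to the anomaly and vanishes. Since $\sum(n-2)=2\ell\le4$, both odd loops are boxes. If both external legs end on one box, the other forms a self-energy with no room for a Levi-Civita tensor. This leaves the sunset graph with two $\phi\phi AA$ boxes.

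These odd loops all converge, because the Levi-Civita tensor removes the leading powers of the loop momentum. By power counting, the only divergent proper subgraph is the three-loop Yukawa or mass vertex obtained by opening one fermion loop. Cutting a boson line instead leaves a convergent subgraph: it has either more than four legs, or four legs and an overall factor of external momentum.

### 3.2 Odd Triangles

Label the vertices $1,2,3$ cyclically, with gauge indices $(\mu,A)$ and $(\nu,B)$ at the first two. The fermion line opposite vertex $i$ has momentum $q_i=x-x_i$. The boson momenta are

$$
k_1=x_3-x_2,\qquad k_2=x_1-x_3,\qquad k_3=x_2-x_1,\qquad s_i=k_i^2 .
$$

They form a triangle with angles $\theta_i$. We identify its plane with $\mathbb C$, write $a\wedge b=\mathrm{Im}(\bar ab)$, and set $H=k_1\wedge k_2>0$ and $c_i=\cot\theta_i$. Throughout, $(i,j,k)$ denotes a permutation of $(1,2,3)$ whenever all three appear. Thus $s_i=H(c_j+c_k)$ and $k_i\cdot k_j=-Hc_k$. Define

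$$
\Phi_i=\int\frac{\mathrm d^3\alpha\,\delta(1-\sum\alpha)\,\alpha_i}{\alpha_2\alpha_3s_1+\alpha_3\alpha_1s_2+\alpha_1\alpha_2s_3},\qquad \Phi=\sum_i\Phi_i,
$$

$$
\tau_{ij}=s_j\Phi_i-1,\qquad \omega_k=s_j\Phi_i+s_i\Phi_j-1 .
$$

We will use $s_i\,\partial\Phi/\partial s_i=-\Phi_i$, which follows from (A.1).

Split $q_i=w_i+r$ into its components in the plane and normal to it. Let $n^{\mu\nu}$ be the normal bivector, with $n^{\mu\nu}n_{\mu\nu}=2$. For normal, antisymmetrised indices $\mu,\nu$ and vectors $a,b,c,d$ in the plane,

$$
\gamma^{[\mu}\hat r\gamma^{\nu]}=0,\qquad \mathrm{tr}[\gamma_5\gamma^\mu\gamma^\nu\hat a\hat b\hat c\hat d]=4n^{\mu\nu}\,\mathrm{Im}(\bar ab\bar cd),\tag{3.1}
$$

where $\hat a=a_\mu\gamma^\mu$. Denote integrals with a doubled propagator by

$$
\{f\}_i=\int\frac{\mathrm d^4x}{\pi^2}\frac{f}{q_i^2\,q_1^2q_2^2q_3^2}.
$$

With $d_j=x_j-x_i$, Feynman parameters give

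$$
\{q_i^2\}_i=\Phi,\quad \{r^2\}_i=\Phi_i,\quad \{q_i^2w_i\}_i=d_j\Phi_j+d_k\Phi_k,\quad \{w_i\}_i=\frac{\Phi_k}{\bar d_j}+\frac{\Phi_j}{\bar d_k}.
$$

Inserting $q_j^2=q_i^2-d_j\bar w_i-\bar d_jw_i+s_k$ into $\{q_j^2w_i\}_i=1/\bar d_k$ then yields $\{w_i^2\}_i=\omega_i/(\bar d_j\bar d_k)$. Expanding in $w_i$ and using $|w_i|^2=q_i^2-r^2$, we obtain all cubic integrals needed below:

$$
\begin{aligned}
\{\bar w_3w_1w_2+r^2w_3\}_1&=k_2\Phi_1-\tau_{31}/\bar k_3,&\quad \{\bar w_3w_1w_2+r^2w_3\}_3&=(\Phi_2-\Phi_1)k_3,\\
\{\bar w_3(\bar w_1w_2+r^2)\}_1&=\omega_3/k_2,& \{\bar w_3(\bar w_1w_2+r^2)\}_3&=-\tau_{23}/k_2,\\
\{w_3\bar w_1w_2+r^2w_1\}_1&=(\Phi_3-\Phi_2)k_1,& \{w_3(\bar w_1w_2+r^2)\}_3&=\tau_{13}/\bar k_1 .
\end{aligned}\tag{3.2}
$$

Those with $i=2$ follow by reflection.

**The $AA\phi$ triangle.** The two orientations of a loop are equal by (2.1), so each vertex function is $-\frac12$ times the trace for one orientation. The trace is non-zero only if exactly one propagator contributes its mass numerator. If that is line $i$, Feynman parametrisation gives $Hn^{\mu\nu}$ times $\Phi_i$, with $\sum_l\alpha_lM_l^2$ added to its denominator. Here $M_l$ acts on line $l$. Expanding at large momentum,

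$$
\Gamma^{\mu\nu}=-2\kappa Hn^{\mu\nu}F,\qquad F=\sum_i\Big(X_i\Phi_i-K_i\frac{\Phi_i}{s_i}-X_i[M^3\Psi_i(M^2)]\Big)+O(M^5),\tag{3.3}
$$

$$
\Psi_k(m^2)=\frac1{s_is_j}\Big(\ln\frac{s_is_j}{s_km^2}+1\Big)-\frac{\Phi_i}{s_i}-\frac{\Phi_j}{s_j}.
$$

The $K_i$ terms have $M$ and $M^2$ on different lines. The last term has all three masses on one line. It follows from

$$
\int\frac{\mathrm d^4x}{\pi^2}\frac1{(q_k^2+m^2)^2q_i^2q_j^2}\;\xrightarrow{m\to0}\;\frac1{s_is_j}\ln\frac{s_is_j}{s_km^2},
$$

which the inversion $q_k\to q_k/q_k^2$ reduces to a bubble integral.

**The $AAA$ triangle.** The massless term vanishes by anomaly cancellation, so only order $M^2$ is needed. A parity-odd rank-three tensor has two normal indices and one in the plane, and the three possible placements are mutually orthogonal. By Bose symmetry it suffices to take $\mu,\nu$ normal. In Landau gauge the third polarisation is then the unit vector in the plane orthogonal to $k_3$.

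Let $U_i$ and $W_i$ be the tensors (2.4) with the index of vertex $i$ in the first slot. A factor $M^2$ on line $i$ gives $U_i$, and one mass on each of the other two lines gives $W_i$. From (3.1),

$$
\Gamma=2\kappa n^{\mu\nu}\mathcal W,\qquad \mathcal W=s_3^{-1/2}\sum_i(a_iU_i-b_iW_i),\tag{3.4}
$$

with $a_i=\mathrm{Re}\,\bar k_3\{\bar w_3w_1w_2+r^2w_3\}_i$ and $b_i=\mathrm{Re}\,\bar k_3\{q_i^2w_i\}_i$. Explicitly,

$$
\begin{aligned}
a_1&=-\tau_{31}-Hc_1\Phi_1,& a_2&=\tau_{32}+Hc_2\Phi_2,& a_3&=s_3(\Phi_2-\Phi_1),\\
b_1&=s_3\Phi_2+Hc_1\Phi_3,& b_2&=-s_3\Phi_1-Hc_2\Phi_3,& b_3&=H(c_2\Phi_2-c_1\Phi_1).
\end{aligned}
$$

Note that $\sum a_i=\sum b_i$. For a polarisation along $k_3$, the same traces give $-Hs_3^{-1/2}\sum X_i\Phi_i$ with $y^c\to[t^C,M]$, as the Ward identity demands.

**The theta graph.** Let $s=s_1+s_2+s_3$. For $f$ of degree $-1$ in the $s_i$, the two-loop measure is

$$
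\int\frac{\mathrm d^4k_1\mathrm d^4k_2}{(2\pi)^8}\frac f{s_1s_2s_3}=4\kappa^2\!\int\!\mathrm d\ln s\,\langle f\rangle,\qquad \langle f\rangle=\frac1\pi\int\mathrm d\theta_1\mathrm d\theta_2\,f\big|_{H=1},\tag{3.5}
$$

where the angles run over all triangles. The theta graph has the overall factor $-\frac1{12}$. Reversing all momenta leaves (3.3) unchanged and flips the sign of (3.4). Hence

$$
V_{\rm odd}=8\kappa^4\int^{\Lambda^2}\!\mathrm d\ln s\,\langle\mathcal W^2-F\cdot F\rangle,
$$

supplemented by mass insertions on the boson lines. Power divergences are local, and we subtract them.

A term $C\int\mathrm d\ln s$ contributes $-2C$ to $\beta_V$. Leaving $\Psi_i$ aside for now, we find the vertex correction

$$
\tilde\beta_V=-16\langle\mathcal W^2\rangle-16\sum_{i,j}\Big\langle\Phi_i\Phi_j\,X_i\cdot\Big(\frac{V''}{s_3}+\frac{2m^2}{s_1}\Big)\cdot X_j\Big\rangle-32\sum_{i,j}\Big\langle\frac{\Phi_i\Phi_j}{s_j}\Big\rangle X_i\cdot K_j .\tag{3.6}
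$$

Here $V''$ acts on the index $c$ and $m^2$ on the index $A$.

For the remaining term, write $\langle\Psi_i(m^2)\Phi_j\rangle=Y_{ij}\ln(s/m^2)+R_{ij}$, with

$$
Y_{ij}=\Big\langle\frac{s_i\Phi_j}{s_1s_2s_3}\Big\rangle,\qquad R_{ij}=\langle\Psi_i(s)\Phi_j\rangle .
$$

Define Yukawa-like matrices $\mathcal Y$ and $\mathcal R$, both linear in $M$, by $\mathrm{tr}[N\mathcal Y]=\sum Y_{ij}X_i[N]\cdot X_j$ and likewise for $\mathcal R$. Then

$$
V_{\rm odd}\supset16\kappa^4\int^{\Lambda^2}\!\mathrm d\ln s\;\mathrm{tr}\Big[M^3\Big(\ln\frac s{M^2}\,\mathcal Y+\mathcal R\Big)\Big].\tag{3.7}
$$

### 3.3 Odd Box

Let the mass insertion on line $i$ carry momentum $p$. This replaces $1/q_i^2$ by $\hat q_i\hat q_i'/(q_i^2q_i'^2)$, where $q_i'-q_i=\pm p$. The vertex becomes $-2\kappa\sum_iX_i[y^a]B_i^{\mu\nu}(p)$, with $B_i^{\mu\nu}(0)=Hn^{\mu\nu}\Phi_i$.

Each $B_i$ is transverse. Indeed, contraction with a gauge momentum leaves triangles with a single vector leg, which have no odd part. We may therefore use Feynman gauge:

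$$
\Pi^{ab}_{\rm odd}=-2\kappa^2\sum_{i,j}X_i[y^a]\cdot X_j[y^b]\int\frac{\mathrm d^4k_1\mathrm d^4k_2}{(2\pi)^8}\frac{B_i^{\mu\nu}B_j^{\mu\nu}}{s_1s_2s_3}.
$$

For each pair $(i,j)$, choose a vertex $e\ne i,j$. Route $p$ through line $i$, the boson $e$ and line $j$, so that only $k_e$ shifts, to $k_e+p$. We expand to order $p^2$ and average over the direction of $p$. The second-order term of the boson propagator averages to zero.

**First order.** The derivatives $\partial B_i^{\mu\nu}/\partial p_\rho$ are $\frac14\{\mathrm{tr}[\gamma_5S]\}_i$, with the strings $S$ in the table below. We write them as $n^{\nu\rho}\tilde v_1^\mu+n^{\rho\mu}\tilde v_2^\nu+n^{\mu\nu}\tilde v_3^\rho$, where $\tilde v$ is $v$ rotated by $+90^\circ$ in the plane. Eqs. (3.1) and (3.2) give the $v_l$, with $\eta=\Phi_1+\Phi_2-\Phi_3$:

| $e,i$ | $S$ | $v_1$ | $v_2$ | $v_3$ |
|---|---|---|---|---|
| 3, 1 | $-\gamma^\mu\hat q_3\gamma^\nu\gamma^\rho\hat q_1\hat q_2$ | $-\eta k_1$ | $\frac{\omega_3}{s_2}k_2$ | $\frac{\omega_3}{s_2}k_2$ |
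| 3, 2 | $-\gamma^\mu\hat q_3\gamma^\nu\hat q_1\hat q_2\gamma^\rho$ | $-\frac{\omega_3}{s_1}k_1$ | $\eta k_2$ | $-\frac{\omega_3}{s_1}k_1$ |
| 2, 1 | $\gamma^\mu\hat q_3\gamma^\nu\hat q_1\gamma^\rho\hat q_2$ | $(\Phi_3-\Phi_2)k_1$ | $\frac{\omega_3}{s_2}k_2+\Phi_1k_1$ | $\Phi_1k_2-\frac{\tau_{31}}{s_3}k_3$ |
| 2, 3 | $-\gamma^\mu\gamma^\rho\hat q_3\gamma^\nu\hat q_1\hat q_2$ | $\frac{\tau_{13}}{s_1}k_1$ | $-\frac{\tau_{23}}{s_2}k_2-\Phi_3k_3$ | $\frac{\tau_{13}}{s_1}k_1$ |

The products of two first-order factors, including that of the boson propagator, are collected in

$$
G_{ij}=\Big\langle\sum_lv_l^{(i)}\cdot v_l^{(j)}-\frac2{s_e}\big(\Phi_jv_3^{(i)}+\Phi_iv_3^{(j)}\big)\wedge k_e\Big\rangle .\tag{3.8}
$$

Bose symmetry gives $G_{22}=G_{11}$ and $G_{23}=G_{13}$.

**Second order.** The angular average of $\ln(q+p)^2$ is $\ln q_>^2+q_<^2/(2q_>^2)$, where $q_>$ and $q_<$ are the larger and smaller of $|q|$ and $|p|$. Differentiating it shows that $\hat q\hat q'/(q^2q'^2)-1/q^2$ averages to

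$$
-\frac{p^2}{2q^4}\quad(q^2>p^2),\qquad\qquad \frac1{2p^2}-\frac1{q^2}\quad(q^2<p^2).
$$

Its integral $\int\mathrm d^4q/\pi^2$ up to $q^2=Q^2$ is $-\frac12p^2[\ln(Q^2/p^2)+\frac32]$. The corresponding integral of $1/(q^2+m^2)-1/q^2$ is $-m^2\ln(Q^2/m^2)$. For $m^2=p^2/2$ the two functions have the same large-$q$ tail. The second-order term therefore replaces $\Phi_i$ by $-\frac12p^2\Psi_i$, evaluated at $\ln m^2=\ln p^2-\frac32$.

Let $[\mathcal Y]^{ab}$ be the symmetric part of $\mathrm{tr}[y^a\,\partial_b\mathcal Y]$, and let $G^{ab}=\sum G_{ij}X_i[y^a]\cdot X_j[y^b]$. Altogether,

$$
\Pi_{\rm odd}\supset\kappa^4p^2\int^{\Lambda^2}\!\mathrm d\ln s\,\Big(16[\mathcal Y]\ln\frac s{p^2}+16[\mathcal R]+24[\mathcal Y]-4G\Big).\tag{3.9}
$$

Shifting the cutoff surface by $p$ adds only a finite local term, since the lower orders in $p$ contain no logarithms.

### 3.4 Renormalisation and β-Function Ambiguity

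Set $L=\ln(\Lambda^2/\mu^2)$, $l_M=\ln(M^2/\mu^2)$ and $l_p=\ln(p^2/\mu^2)$. The one-loop fermion graphs in $\overline{\rm MS}$ are

$$
V_1=\tfrac14\kappa\,\mathrm{tr}\big[M^4(\tfrac32-l_M)\big],\qquad \Pi_1^{ab}=\tfrac12\kappa p^2\,\mathrm{tr}[y^ay^b](2-l_p).
$$

Inserting the gauge-covariant counterterm $-16\kappa^3L\,\mathcal Y$ for $M$ into these graphs cancels the non-local terms $Ll_M$ in (3.7) and $Ll_p$ in (3.9). The odd three-loop running is thus

$$
\beta_{M,\rm odd}^{(3)}=-32\,\mathcal Y .\tag{3.10}
$$

After the overall subtraction, the $\mu$-dependent parts of (3.7) and (3.9) are

$$
16\kappa^4\,\mathrm{tr}\big[M^3(\tfrac12l_M^2\mathcal Y-l_M\mathcal R)\big],\qquad \kappa^4p^2\Big(8l_p^2[\mathcal Y]-l_p\big(16[\mathcal R]+24[\mathcal Y]-4G\big)\Big).
$$

In the RG equations, their $\mu$-derivatives combine with (3.10) acting on $V_1$ and $\Pi_1$. All logarithms cancel, leaving

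$$
\begin{aligned}
\beta^{(4)}_{V,\rm odd}&=\tilde\beta_V+\gamma^{ab}_{\rm odd}\phi_a\partial_bV-32\,\mathrm{tr}[M^3(\mathcal R-\mathcal Y)],\\
\gamma_{\rm odd}&=8[\mathcal Y]-4G+16[\mathcal R-\mathcal Y].
\end{aligned}\tag{3.11}
$$

Two consistent renormalisations of a graph differ by finite local counterterms. An overall four-loop counterterm does not affect $\beta^{(4)}$. The only relevant freedom is therefore the finite part of the three-loop subgraph. This is a redefinition $M\to M+\kappa^3\delta M$ with five parameters:

$$
\mathrm{tr}[N\delta M]=X_1[N]\cdot(\delta_1X_1+\delta_2X_2+\delta_3X_3)+X_3[N]\cdot(\delta_4X_1+\delta_5X_3).\tag{3.12}
$$

It does not change the gauge β-function through four loops, or the other β-functions through three. From the one-loop terms in Sec. 2, its effect at four loops is

$$
\tilde\beta_V\to\tilde\beta_V+2\,\mathrm{tr}[M^3\delta M],\qquad \gamma_{\rm odd}\to\gamma_{\rm odd}-[\delta M].\tag{3.13}
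$$

The choice $\delta M=16(\mathcal R-\mathcal Y)$ removes both $\mathcal R$-dependent terms from (3.11), and we adopt this scheme. Every other consistent treatment of γ₅ with the same even part is obtained from it by (3.13).

## 4 Results

For any anomaly-free renormalisable theory, in the scheme of Sec. 3.4,

$$
\beta_V^{(4)}=\beta^{(4)}_{V,\rm even}+\gamma^{ab}_{\rm odd}\,\phi_a\partial_bV+\tilde\beta_{g^4y^6}+\tilde\beta_{g^4y^4\lambda}+\tilde\beta_{g^6y^4}.\tag{4.1}
$$

The coefficients follow by inserting the averages of App. A into (3.6) and into $\gamma_{\rm odd}=8[\mathcal Y]-4G$. The leg correction is gauge independent and reads

$$
\gamma^{ab}_{\rm odd}=(20\zeta_5-8\zeta_3-11)\sum_iX_i[y^a]\cdot X_i[y^b]+(4-3\zeta_3)\sum_{i\ne j}X_i[y^a]\cdot X_j[y^b].\tag{4.2}
$$

The vertex corrections are

$$
\begin{aligned}
\tilde\beta_{g^4y^6}={}&-j_1\sum_iX_i\cdot K_i-j_2\sum_{i\neq j}X_i\cdot K_j,\\[4pt]
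\tilde\beta_{g^4y^4\lambda}={}&-V_{cd}\Big[\tfrac12j_1X_3^{cAB}X_3^{dAB}+X_1^{cAB}\big(j_3X_1+j_4X_2+2j_2X_3\big)^{dAB}\Big],\\[4pt]
\tilde\beta_{g^6y^4}={}&-m^2_{AD}\Big[X_1^{cAB}\big(j_1X_1+2j_2X_2+2j_2X_3\big)^{cDB}\\
&\qquad\qquad+X_2^{cAB}\big(j_3X_2+2j_4X_3\big)^{cDB}+j_3X_3^{cAB}X_3^{cDB}\Big]\\
&+U^{A|BC}\big(u_1U^{A|BC}+u_2U^{B|AC}+u_3W^{A|BC}+u_4W^{B|AC}\big)\\
&+W^{A|BC}\big(u_5W^{A|BC}+u_6W^{B|AC}\big),
\end{aligned}\tag{4.3}
$$

with

$$
\begin{aligned}
j_1&=40\zeta_3-40\zeta_5,& j_2&=40\zeta_5-28\zeta_3,\\
j_3&=4+40\zeta_3-40\zeta_5,& j_4&=12\zeta_3-4,\\
u_1&=20+152\zeta_3-200\zeta_5,\qquad& u_2&=-20-124\zeta_3+160\zeta_5,\\
u_3&=56\zeta_3-80\zeta_5,& u_4&=-112\zeta_3+160\zeta_5,\\
u_5&=20\zeta_3-80\zeta_5,& u_6&=8\zeta_3+40\zeta_5 .
\end{aligned}\tag{4.4}
$$

A change of γ₅ prescription leaves (4.3) intact and adds only the terms (3.13).

Besides the Ward identity and the cancellation of non-local logarithms, the calculation passes three checks.

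First, (3.10) gives

$$
\mathrm{tr}[N\beta^{(3)}_{M,\rm odd}]=-24X_1[N]\cdot X_1-12X_3[N]\cdot X_3+(8-24\zeta_3)\big(X_1[N]\cdot(X_2+X_3)+X_3[N]\cdot X_1\big).
$$

These are the five known three-loop coefficients, Eq. (4.1) of [8].

Second, one average in App. A is left undetermined, and it cancels from every coefficient above. Third, $G_{11}$ has the same value for the routings $e=3$ and $e=2$.

As an application, consider the SM with only $g_s$, $y_t$ and $\lambda$, and $V=m^2H^\dagger H+\lambda(H^\dagger H)^2$. In a Higgs background $\phi$, only the neutral Goldstone boson contributes to the index $c$. The three $X_i$ coincide, with

$$
X_i\cdot X_i=-8g_s^4y_t^4\phi^2,\qquad K_i=y_t^2\phi^2X_i,\qquad U=W=0 .
$$

Eq. (4.1) then yields

$$
\begin{aligned}
\beta^{(4)}_{\lambda,\rm odd}&=g_s^4y_t^4\big[(3840\zeta_5-1536\zeta_3)\,y_t^2+(288+1856\zeta_3-1280\zeta_5)\,\lambda\big],\\
\beta^{(4)}_{m^2,\rm odd}&=g_s^4y_t^4\,(144+928\zeta_3-640\zeta_5)\,m^2 .
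\end{aligned}\tag{4.5}
$$

The redefinition (3.12) shifts $\beta_\lambda$ by a multiple of $g_s^4y_t^4(y_t^2-\lambda)$. The sum of the two coefficients in the first line, $288+320\zeta_3+2560\zeta_5\approx3327$, is therefore independent of the γ₅ prescription. It is non-zero, so no such redefinition can make the naïve result complete.

## 5 Outlook/Conclusion

Eqs. (4.1)–(4.4) extend the template of [1] to four loops in the entire γ₅-odd sector. They vanish without gauge interactions, so they are not contained in [4]. They also provide a test for dimensional prescriptions such as [9,10]: after matching the even part, a consistent prescription must reproduce them up to (3.13).

The even part of (4.1) remains to be computed for general gauge theories. It can now be fitted to vector-like models by the strategy of [1], with no γ₅ problem left. We have not evaluated the constants $\delta_i$ for any particular dimensional prescription, which is a three-loop calculation. The odd part of the four-loop Yukawa β-function also remains open, and it must be computed in the same scheme before the two results are combined.

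## A Triangle Averages

The scalar triangle satisfies $H\Phi=2D$, where $D=-\sum_i\int_0^{\theta_i}\ln(2\sin t)\,\mathrm dt$ [12]. Integrating $q_1^2-q_2^2$ against the three propagators gives $s_3(\Phi_1-\Phi_2)+(s_1-s_2)\Phi_3=\ln(s_1/s_2)$. Solving this relation and its permutations,

$$
H\Phi_3=(1-c_1c_2)D+\tfrac12c_2\ln\frac{s_3}{s_1}+\tfrac12c_1\ln\frac{s_3}{s_2}.\tag{A.1}
$$

From now on $H=1$, so that $c_1c_2=1-c_3s_3$ and $c_1^2=s_2s_3-1$. For $\mathcal D=\partial_{\theta_1}-\partial_{\theta_2}$, differentiation gives

$$
\begin{gathered}
\mathcal D\Phi_1=-\tau_{31},\qquad\mathcal D\Phi_2=\tau_{32},\qquad\mathcal D\Phi_3=s_3(\Phi_2-\Phi_1),\\
\mathcal Ds_1=s_1s_3,\qquad\mathcal Ds_2=-s_2s_3,\qquad\mathcal Ds_3=s_3(s_1-s_2),\qquad\mathcal D\frac{c_1}{s_3}=c_3-\frac2{s_3}.
\end{gathered}
$$

Let $\mathcal D'=\partial_{\theta_2}-\partial_{\theta_3}$ be its cyclic image, and abbreviate $z=\zeta_3$ and $Z=\frac54\zeta_5$.

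The only other inputs are the periods $6\zeta_3$ and $20\zeta_5$ of the wheels with three and four spokes [13]. By (3.5) they read

$$
\langle\Phi_i\rangle=\tfrac12z,\qquad\langle s_3\Phi^2\rangle=4Z .
$$

Averages are invariant under permutations of the labels. We need the following ones.

| Average | Value |
|---|---|
| $h=\langle c_i\Phi_i\Phi_j\rangle$ | not needed |
| $h_1=\langle c_i\Phi_i^2\rangle$ | $4h+\frac32z-2Z$ |
| $h_2=\langle c_i\Phi_j^2\rangle$ | $-3h-\frac54z+2Z$ |
| $h_3=\langle c_i\Phi_j\Phi_k\rangle$ | $\frac12z-h$ |
| $I_1=\langle c_j\Phi_j/s_i\rangle$, $\ I_2=\langle c_j\Phi_k/s_i\rangle$ | $\frac14$, $\ \frac12z-\frac14$ |
| $J_1=\langle\Phi_i^2/s_i\rangle$, $\ J_2=\langle\Phi_i\Phi_j/s_i\rangle$ | $\frac54z-Z$, $\ Z-\frac78z$ |
| $J_3=\langle\Phi_j^2/s_i\rangle$, $\ J_4=\langle\Phi_j\Phi_k/s_i\rangle$ | $\frac54z-Z+\frac18$, $\ \frac38z-\frac18$ |
| $Y_{ii}$, $\ Y_{ij}\ (i\ne j)$ | $\frac38$, $\ \frac38z-\frac18$ |
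| $T_1=\langle c_j\Phi_j\tau_{ij}/s_i\rangle$ | $2Z-\frac{15}8z-\frac32h-\frac18$ |
| $T_2=\langle c_j\Phi_k\tau_{ij}/s_i\rangle$ | $\frac12h-\frac38z+\frac18$ |
| $T_3=\langle c_j\Phi_i\tau_{ij}/s_i\rangle$ | $\frac14z-2h$ |
| $T_4=\langle\tau_{ij}^2/s_i\rangle$, $\ T_5=\langle\tau_{ij}\tau_{ik}/s_i\rangle$ | $3h-\frac14z-\frac14$, $\ \frac12z-2h-\frac14$ |
| $T_6=\langle c_k\tau_{ij}\tau_{ji}/(s_is_j)\rangle$ | $\frac14-h$ |
| $E_1=\langle\Phi_i\tau_{ij}/(s_is_k)\rangle$ | $\frac12-\frac38z$ |
| $E_2=\langle\Phi_j\tau_{ij}/(s_is_k)\rangle$ | $3Z-\frac94z-\frac98$ |

To derive these values, start from the relations that require only algebra and the two periods:

$$
\begin{gathered}
h_1+4h+2h_2+2h_3=2Z,\qquad I_1+I_2=\tfrac12z,\qquad T_3=J_1-\tfrac12h_1-\tfrac14z,\\
T_1+T_2=2J_2-h-\tfrac12z,\qquad T_4-T_5=h_2+2h_1-2J_1 .
\end{gathered}
$$

The remaining relations come from averaging total derivatives. As $\theta_i\to0$ one has $\Phi_j=O(\theta_i\ln\theta_i)$ for every $j$, and $\tau_{ij}\to0$. All boundary terms below therefore vanish, with one exception: $\Phi_3/s_3\to\sin^2\theta_1$ at $\theta_3=0$, which contributes $\frac12$.

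| Total derivative | Relation |
|---|---|
| $\mathcal D\,\Phi_1^2$ | $h+h_3=\frac12z$ |
| $\mathcal D\,\Phi_1\Phi_3$ | $h_1+h_2-h=\frac14z$ |
| $\mathcal D\,\Phi_1/s_3$ | $\langle\tau_{ij}/s_i\rangle=I_1-I_2$ |
| $\mathcal D'\,\Phi_3/s_3$ | $\langle\tau_{ij}/s_i\rangle=\frac12-\frac12z$ |
| $\mathcal D\,c_1\Phi_3^2/s_3$ | $2J_1=h_1+2h_3-2h$ |
| $\mathcal D\,c_1\Phi_1\Phi_3/s_3$ | $2J_2=2h-h_1-T_3$ |
| $\mathcal D'\,c_1\Phi_1\Phi_3/s_3$ | $T_1-T_2=I_2-J_1-\frac12h_1$ |
| $\mathcal D\,c_1\Phi_1^2/s_3$ | $2J_3=h_2-2T_1$ |
| $\mathcal D\,c_1\Phi_1\Phi_2/s_3$ | $2J_4=h-2T_2$ |
| $\mathcal D\,\Phi_1\tau_{31}/s_3$ | $T_4=z-2h_2+2T_1$ |
| $\mathcal D\,\tau_{13}\tau_{31}/(s_1s_3)$ | $2T_6=\langle\tau_{ij}/s_i\rangle+\frac12z-2h$ |
| $\mathcal D\,c_1\Phi_3/(s_2s_3)$ | $2Y_{12}=\frac34z-I_1$ |
| $\mathcal D\,c_1\Phi_1/(s_2s_3)$ | $2Y_{11}=\frac54z-I_2-2Y_{12}+\frac14$ |
| $\mathcal D\,\Phi_3^2/(s_2s_3)$ | $E_1+Y_{12}=J_1+2J_2+J_3-2J_4$ |
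| $\mathcal D\,\Phi_1\Phi_3/(s_2s_3)$ | $E_2+Y_{11}=2J_2-J_3+J_4-E_1$ |

The $\frac14$ in the relation for $Y_{11}$ is $\langle\sin\theta_1\cos\theta_1\rangle$. Solving from top to bottom gives the listed values. In (4.4), $j_n=32J_n$.

**The $AAA$ term.** Substituting $a_i$ and $b_i$ from Sec. 3.2,

$$
\begin{aligned}
\langle a_1^2/s_3\rangle&=T_4+2T_1+h_1+h_2-J_3,&\quad\langle a_3^2/s_3\rangle&=2h_1+2h_2-4h,\\
\langle a_1b_1/s_3\rangle&=J_2-T_3+\tfrac12z-5h,&\langle a_3b_3/s_3\rangle&=2h_1-2h,\\
\langle b_1^2/s_3\rangle&=\tfrac32z-J_1,&\langle b_3^2/s_3\rangle&=\tfrac32z-2J_3-2J_4,\\
\langle b_1b_2/s_3\rangle&=h_1-4h-J_1,&\langle b_1b_3/s_3\rangle&=h_1-4h+2J_2 .
\end{aligned}
$$

The others follow from $1\leftrightarrow2$. The constant $h$ cancels in the sums

$$
\begin{aligned}
A_0&=\big\langle(\textstyle\sum b_i)^2/s_3\big\rangle=2Z-\tfrac74z,&\quad A_1&=\textstyle\sum\langle a_i^2/s_3\rangle=10Z-\tfrac{19}2z-\tfrac54,\\
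A_2&=\textstyle\sum\langle a_ib_i/s_3\rangle=\tfrac74z-2Z,& A_3&=\textstyle\sum\langle b_i^2/s_3\rangle=4Z-\tfrac54z .
\end{aligned}
$$

Since $\sum a_i=\sum b_i$, the term $-16\langle\mathcal W^2\rangle$ gives

$$
(u_1,\dots,u_6)=-16\,(A_1,\ A_0-A_1,\ -2A_2,\ 2A_2-2A_0,\ A_3,\ A_0-A_3).
$$

**The leg correction.** Insert the vectors of Sec. 3.3 into (3.8), and use $\omega_3=\tau_{21}+s_2\Phi_1=\tau_{12}+s_1\Phi_2$. The routing $e=3$ gives

$$
\begin{aligned}
G_{11}&=2(T_4+h_1+h_2)+(4Z-2z-8h)-4(E_2+J_3),\\
G_{12}&=T_6-2T_3+h_3+\tfrac32z-2h-4(E_1+J_4).
\end{aligned}
$$

The routing $e=2$ gives

$$
\begin{aligned}
G_{33}&=3T_4+2T_1+2h_2-4E_2,\\
G_{13}&=T_6-T_3-T_5+2T_2+h_3+z-3h-4E_1,\\
G_{11}&=8Z-7z-1-4E_2 .
\end{aligned}
$$

Again $h$ cancels, the two expressions for $G_{11}$ agree, and

$$
G_{ii}=\tfrac72+2\zeta_3-5\zeta_5,\qquad G_{ij}=\tfrac32\zeta_3-\tfrac54\quad(i\ne j).
$$

The coefficients in (4.2) are $8Y_{ij}-4G_{ij}$.
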